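\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[Complete staircases]{Complete Devil's Staircases on One-Dimensional Tiling Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a $C^1$ diffeomorphism of a one-dimensional tiling space whose displacement is strongly pattern equivariant and not periodic. Let $F_t$ be $F$ followed by translation by $t$. We prove that if the tilings satisfy Boshernitzan's condition, as all Sturmian and primitive substitution tilings do, then $F_t$ is Morse--Smale for almost every $t$. Hence the rotation number is a complete devil's staircase, and the rotation class exists and is rational at almost every parameter without fixed points. This holds however small and smooth the displacement is, in contrast to the theorems of Arnold and Herman for the circle. On any minimal, uniquely ergodic tiling space, we prove that almost no $F_t$ is semi-conjugate along the leaves to a flow. The main step is a nonlinear version of Kotani's determinism theorem.
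\end{abstract}
\maketitle

\section{Introduction}

Poincar\'e's rotation number describes circle homeomorphisms one at a time. Arnold studied them in families, the basic case being $f_t=f+t$. If $f$ is a smooth diffeomorphism, two kinds of behavior are visible. The rotation number $\rho(t)$ typically stays at each rational value for a whole interval of parameters, which is called mode locking. On the other hand, $f_t$ is conjugate to an irrational rotation for a set of $t$ of positive measure \cite{Arnold61,Herman77}. The graph of $\rho$ is thus an \emph{incomplete} devil's staircase. The classical \emph{complete} staircases, whose steps have full measure, come from maps with a singularity, such as critical circle maps \cite{Swiatek}.

Aliste-Prieto, Rand and Sadun \cite{ARS} developed a rotation theory in which the circle is replaced by a space $\Omega$ of non-periodic tilings of the line. For maps with strongly pattern equivariant (sPE) displacement they defined a rotation class in $\check H^1(\Omega,\R)$, and proved that an irrational class yields a semi-conjugacy to a translation. They showed by example that the class may fail to exist, pointed to the difficulty of computing it, and asked when a map comes from a flow whose velocity need not be sPE. Put in Arnold's terms, the questions are:
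\begin{enumerate}
\item How often is a map (semi-)conjugate to a translation, or the time-1 sampling of a flow?
\item How often does the rotation class exist?
\item What are the dynamics of a typical map?
\end{enumerate}
We answer the first for all minimal, uniquely ergodic tiling spaces, and the other two for all spaces that satisfy Boshernitzan's condition.

Rotation numbers in non-periodic media were studied by Kwapisz \cite{Kwapisz} for almost periodic displacements, and by Aliste-Prieto \cite{AP} and Rand and Sadun \cite{RS} for tilings. Semi-conjugacies under a bounded mean motion hypothesis were obtained in \cite{AP,APJ}. Bjerkl\"ov and J\"ager \cite{BJ} characterized mode locking for quasiperiodically forced circle maps. None of these works estimates the measure of the locked parameters.

The closest results that we know are linear. Kotani \cite{Kotani84,Kotani89} proved that an ergodic Schr\"odinger potential whose Lyapunov exponent vanishes on a set of energies of positive measure is deterministic, and that a potential with finitely many values must then be periodic. This led to zero-measure spectrum for Sturmian potentials \cite{Suto,BIST} and, in the work of Damanik and Lenz \cite{DL}, under Boshernitzan's condition. Continuum versions appear in \cite{KLS}. Avila and Krikorian \cite{AK} extended Kotani theory to monotone families of $\mathrm{SL}(2,\R)$ cocycles. We follow the outline of this theory. Its tools (Weyl functions, matrix norms, the avalanche principle) depend on the M\"obius action, and each needs a replacement.

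\subsection{Statements of the main theorems}

Tiling spaces are assumed to have finite local complexity and to be minimal and uniquely ergodic. We write $\F^r(\Omega)$ for the $C^r$ diffeomorphisms $F(T)=T-\Phi(T)$ with sPE displacement $\Phi$. We put
\[F_t(T)=T-\Phi(T)-t\]
and let $\rho(t)$ be the rotation number of $F_t$. Precise definitions are in Section \ref{sec-defn}.

\begin{theorem}\label{main}
Suppose that $\Omega$ satisfies Boshernitzan's condition and that $F\in\F^1(\Omega)$ has non-periodic displacement. Then the set of $t\in\R$ for which $F_t$ is Morse--Smale is open, and its complement has Lebesgue measure zero. On each component of this set $\rho$ is constant, and the maps $F_t$ either all have fixed points or all share one rational rotation class.
\end{theorem}

On each leaf, a Morse--Smale map has a discrete set of exponentially attracting points that alternates with a discrete set of exponentially repelling points. Both sets vary continuously with the tiling, and every other orbit runs from the second to the first. Theorem \ref{main} says that the continuous monotone function $\rho$ does all of its increasing on a Cantor set of measure zero. For smooth $F$, this happens exactly when the displacement is non-periodic (Example \ref{ex-periodic}).

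\begin{cor}\label{density}
If $\Omega$ is non-periodic and satisfies Boshernitzan's condition, then Morse--Smale maps are open and dense in $\F^r(\Omega)$ for $1\le r\le\infty$.
\end{cor}

The answer to the first question needs no combinatorial hypothesis.

\begin{theorem}\label{noflow}
Let $F\in\F^1(\Omega)$ have non-periodic displacement. For almost every $t$, every ergodic invariant measure of $F_t$ has non-zero Lyapunov exponent. For such $t$, the map $F_t$ is not the time-1 sampling of any continuous uni-directional flow, has no irrational rotation class, and is not $\rho$-bounded with irrational $\rho$.
\end{theorem}

Two results lie behind these theorems. The first applies to any compact metric space $\Omega$ with a minimal, uniquely ergodic flow $T\mapsto T-x$, and does not assume that $\Phi$ is sPE. Write $\phi_T(x)=\Phi(T-x)$. Let $Z$ be the set of $t>-\min\Phi$ for which $F_t$ has an ergodic invariant measure with zero exponent.

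\begin{theorem}[Determinism]\label{determinism}
Let $F$ be a leafwise diffeomorphism of such a space, and suppose that $Z$ has positive Lebesgue measure. If $\phi_T=\phi_{T'}$ on $(-\infty,0]$, then $\phi_T=\phi_{T'}$ on $\R$.
\end{theorem}

The second rules out non-uniform hyperbolicity.

\begin{theorem}[Uniformity]\label{uniformity}
Suppose that $\Omega$ is a non-periodic tiling space satisfying Boshernitzan's condition. A map $F\in\F^1(\Omega)$ is Morse--Smale if and only if all of its ergodic invariant measures have non-zero exponent.
\end{theorem}

Here is the plan. Section \ref{sec-L2} is preparatory: it gives a square-integrable substitute for the rotation form at almost every $t\in Z$. In Section \ref{sec-complex} we make $t$ complex. A rotation form then always exists, and the forms of Section \ref{sec-L2} are its boundary values. Section \ref{sec-det} uses this to pass from almost every tiling to every tiling, and proves Theorems \ref{determinism} and \ref{noflow}. Section \ref{sec-MS} proves the remaining statements.

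\section{Background and precise definitions}\label{sec-defn}

\subsection{Tilings}

A tiling divides $\R$ into labeled intervals. There are finitely many labels, and the label of a tile determines its length. We write $\Gamma_x(T)=T-x$ for translation. Two tilings are close if they agree on a long interval around $0$ after a small translation. A tiling space $\Omega$ is the closure of a translation orbit, and its orbits are called \emph{leaves}. We assume that $\Gamma$ is minimal and has a unique invariant probability measure $\PP$, with expectation $\E$. Then $\PP$ has full support and every half-leaf is dense.

A continuous function on $\Omega$ is \emph{sPE} if, for some $R$, its value at $T$ depends only on the pattern of $T$ on $[-R,R]$. Such functions are dense in $C(\Omega)$.

Let $\eta(n)$ be the smallest frequency of a word of $n$ consecutive labels that occurs in $\Omega$. \emph{Boshernitzan's condition} \cite{Bosh} is
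\begin{equation}\limsup_{n\to\infty} n\,\eta(n)>0.\tag{B}\end{equation}
It holds for linearly repetitive tilings, hence for primitive substitutions. It also holds for all Sturmian tilings and for almost all codings of circle rotations; see \cite{DL}.

\subsection{Maps, exponents and rotation classes}

Given $\Phi:\Omega\to\R$, let $F(T)=T-\Phi(T)$ and $f_T(x)=x+\phi_T(x)$, so that $F(T-x)=T-f_T(x)$. We call $F$ a \emph{leafwise diffeomorphism} if $\Phi$ and $\Phi'(T):=\phi_T'(0)$ are continuous on $\Omega$ and $F':=1+\Phi'>0$. The space $\F^r(\Omega)$ consists of those for which $\Phi$ is sPE and $C^r$ along leaves. It has the topology of uniform convergence of the leafwise derivatives of $\Phi$ of order at most $r$. The displacement is \emph{periodic} if $\Phi\circ\Gamma_a=\Phi$ for some $a\ne0$. We write $f_{T,t}=f_T+t$ and $(F^n)'(T)=(f_T^n)'(0)$.

Reflecting the line replaces $\phi_T(x)$ by $-\phi_T(-x)$ and preserves (B). Results proved for $\Phi>0$ therefore have counterparts for $\Phi<0$, and in particular for $F^{-1}$.

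Invariant measures are always probability measures. The \emph{exponent} of an ergodic measure $m$ is $\lambda(m)=\int\log F'\,dm$. A compact set $A=F(A)$ is a \emph{sink} if $(F^N)'<1$ on $A$ for some $N\ge1$, and a \emph{source} if it is a sink for $F^{-1}$. We call $F$ \emph{Morse--Smale} if there are a sink and a source whose union carries every invariant measure. Proposition \ref{structure} derives the picture described in the introduction from this definition.

\begin{lemma}\label{contract}
For each $\beta>0$ there is $\delta_0\in(0,1]$ with the following property. If $(F^n)'(S)\le Ce^{-2\beta n}$ for all $n\ge0$, then $(f_S^n)'(x)\le Ce^{-\beta n}$ for all $n\ge0$ and $|x|\le\delta_0/C$.
\end{lemma}

\begin{proof}
Choose $\delta_0$ so that each $\log f_T'$ changes by at most $\beta$ over distance $\delta_0$. If the conclusion holds for all $j<n$, then $|f_S^j(x)-f_S^j(0)|\le\delta_0$ for these $j$. Hence $(f_S^n)'(x)\le e^{\beta n}(f_S^n)'(0)$.
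\end{proof}

Following \cite{ARS}, an sPE 1-form $\mu$ is a \emph{rotation form} for $F$ if the following holds for some $R$. Whenever $T-x_1$ and $T-x_2$ agree on $[-R,R]$ and $n_\pm$ are integers with $n_-<\int_{x_1}^{x_2}\mu<n_+$, the point $x_2$ lies strictly between $f_T^{n_-}(x_1)$ and $f_T^{n_+}(x_1)$. The class $[\mu]\in\check H^1(\Omega,\R)$ is then a \emph{rotation class}. Let $\Omega_\mu$ be the tiling space obtained by measuring lengths with $\mu$. The class is \emph{irrational} if $\Gamma_1$ is minimal on $\Omega_\mu$, and \emph{rational} otherwise. A rotation number $\rho$ is \emph{irrational} if $\Gamma_\rho$ is minimal on $\Omega$, and $F$ is \emph{$\rho$-bounded} if $f_T^n(x)-x-n\rho$ is bounded.

\subsection{Invariant measures seen from a leaf}

From here through Section \ref{sec-proofdet}, $\Omega$ may be any compact metric space with a minimal, uniquely ergodic flow, and $F$ any leafwise diffeomorphism. The next lemma is the usual correspondence between a stationary random measure and its Palm measure.

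\begin{lemma}\label{palm}
Suppose $\Phi>0$. The number $\rho=\int\Phi\,dm$ is the same for all $F$-invariant measures $m$. To each $m$ there corresponds a Borel family of measures $\nu_T$ on $\R$, defined on a $\Gamma$-invariant set of full $\PP$-measure, such that $\nu_T$ is $f_T$-invariant,
\[\nu_T[x,f_T(x))=1,\qquad \nu_{T-a}(E)=\nu_T(E+a),\]
and, for all Borel $\psi\ge0$,
\begin{equation}\label{mecke}
\rho\,\E\int\psi(T-x,x)\,\nu_T(dx)=\iint\psi(S,x)\,m(dS)\,dx .
\end{equation}
Moreover $f_T^n(0)/n\to\rho$ and $\nu_T[0,R)/R\to1/\rho$, uniformly in $T$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the image of $m\otimes dx$ under $(S,x)\mapsto(S+x,x)$. It is invariant under the map $(T,x)\mapsto(T,f_T(x))$ and under the flow $(T,x)\mapsto(T-a,x-a)$, and these commute. Restrict $\Lambda$ to a fundamental domain of the map and project to $\Omega$. The result does not depend on the domain, so it is $\Gamma$-invariant and hence a multiple of $\PP$. The domain $\{x\le0<f_T(x)\}$ shows that the multiple is $\rho(m):=\int\Phi\,dm$.

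Disintegrating $\Lambda/\rho(m)$ over $\PP$ gives $\nu_T$ with the stated properties, except that for each $a$ the equivariance holds only almost everywhere. An almost everywhere equivariant Borel map of standard Borel $\R$-spaces agrees almost everywhere with a strictly equivariant one on an invariant conull set \cite[Prop.~B.5]{Zimmer}. We use that version.

By \eqref{mecke}, $\E\,\nu_T[0,R)=R/\rho(m)$. Also, $\nu_T[0,R)$ is within $1$ of the number of points of the $f_T$-orbit of $0$ in $[0,R)$, which does not involve $m$. So $\rho(m)$ is independent of $m$. The Birkhoff averages of $\Phi$ therefore converge uniformly to $\rho$, and both limits follow.
\end{proof}

By \eqref{mecke}, a $\Gamma$-invariant set of full $\PP$-measure has full $m$-measure. So we may integrate the family $\nu$ of one map against an invariant measure of another. If $m$ is a Borel function of a parameter, the same construction on the product space gives a jointly Borel family, for almost every value of the parameter. Finally, $\rho(t)$ is non-decreasing, and it is continuous because limits of invariant measures are invariant.

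\section{Square-integrable rotation forms}\label{sec-L2}

Fix a compact interval of parameters in $(-\min\Phi,\infty)$, and constants with $0<b\le\Phi+t\le B$ for $t$ in this interval. Let $\I_t$ be the set of $g\in L^2(\Omega,\PP;\C)$ such that
\begin{equation}\label{form}
\int_0^{\Phi(T)+t}g(T-x)\,dx=1\quad\text{for almost every }T.
\end{equation}
If $g>0$, this says that $F_t$ is the time-1 sampling of the measurable flow with velocity $1/g$. In the linear theory, the existence of such an object is the first half of Kotani's argument; compare \cite{AK}. We prove what we need by bounding the $L^2$ norms of projections of a planar measure by the mass that it gives to cones. This device is familiar in geometric measure theory (see for instance \cite{MO}).

Let $m$ be $F_t$-invariant, and let $\nu'$ be the family attached to an $F_{t'}$-invariant measure. Define a measure on $\R$ by
\[C_{t,t'}(E)=\frac1{\rho(t)}\int\nu'_S(E)\,m(dS).\]

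\begin{lemma}\label{flux}
Let $d=t'-t\neq0$.
\begin{enumerate}
\item The open interval between $0$ and $d$ has $C_{t,t'}$-measure at most $|1/\rho(t)-1/\rho(t')|$.
\item Suppose that $m$ is ergodic and $\lambda(m)=0$. Then for each $M$ we have $C_{t,t'}[-M|d|,M|d|]\to0$ as $t'\to t$, however the families $\nu'$ are chosen.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\chi(S)=\nu'_S[0,\Phi(S)+t)$. The Birkhoff sums of $\chi$ under $F_t$ are $\nu'_S[0,f_{S,t}^n(0))$, so $\int\chi\,dm=\rho(t)/\rho(t')$. Since $\nu'_S[0,\Phi(S)+t')=1$, we have $\nu'_{F_tS}[0,d)=1-\chi(S)$ if $d>0$, and $\nu'_{F_tS}[d,0)=\chi(S)-1$ if $d<0$. Now integrate against $m$.

(2) Take $t_n=t+d_n\to t$, with families $\nu^n$. Let $\kappa_n$ be the image of $m(dS)\,\nu^n_S(dy)$ under $(S,y)\mapsto(S,y/d_n)$. It is invariant under
\[\Psi_n(S,r)=\Big(F_tS,\ \frac{f_S(d_nr)-f_S(0)}{d_n}+1\Big).\]
An interval shorter than $b$ has $\nu^n_S$-measure at most $1$. So along a subsequence $\kappa_n$ converges vaguely to a finite measure $\kappa$ whose projection to $\Omega$ is at most $m$. We must show that $\kappa=0$.

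The maps $\Psi_n$ are uniformly proper and converge locally uniformly to $\Psi(S,r)=(F_tS,F'(S)r+1)$, so $\kappa$ is $\Psi$-invariant. Write $\Psi^n(S,r)=(S_n,r_n)$. The set $\{r\ge0\}$ is mapped into $\{r\ge1\}$. By recurrence, $\kappa$-almost every orbit therefore has either all $r_n\ge1$ or all $r_n<0$. Consider
\[e(S,r)=\log|r_1|-\log|r_0|-\log F'(S)=\log\Big|1+\frac1{F'(S)r}\Big| .\]
This function is strictly positive on orbits of the first kind and strictly negative on those of the second. Its Birkhoff averages thus converge almost everywhere to a non-zero, possibly infinite, limit. But these averages are
\[\frac1n\big(\log|r_n|-\log|r_0|-\log(F_t^n)'(S)\big),\]
and they tend to $0$ along recurrence times, because $\lambda(m)=0$. Hence $\kappa=0$.
\end{proof}

\begin{prop}\label{L2}
For almost every $t\in Z$, the set $\I_t$ is non-empty.
\end{prop}

\begin{proof}
The pairs $(t,m)$ with $m$ ergodic for $F_t$ and $\lambda(m)=0$ form a Borel set. By the Jankov--von Neumann theorem \cite[18.1]{Kechris}, its projection $Z$ is Lebesgue measurable and there is a Lebesgue measurable selection $t\mapsto m_t$. The monotone function $1/\rho$ is differentiable almost everywhere. So, up to a null set, $Z$ is a countable union of compact sets $Q_0$ on which $m_t$ is continuous, the families $\nu_{T,t}$ are jointly Borel, and $1/\rho$ is Lipschitz with some constant $L\ge1$.

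Let $Q\subset Q_0$ have measure $|Q|>0$. For $\delta>0$ and $s\in[\frac13,\frac23]$ put
\[D_{\delta,s}(T)=\frac1{\delta|Q|}\int_Q\nu_{T,t}[st,st+\delta)\,dt .\]
Writing $d=t'-t$, formula \eqref{mecke} gives
\[\E\big(\nu_{T,t}[st,st+\delta)\,\nu_{T,t'}[st',st'+\delta)\big)\le\delta\,C_{t,t'}(sd-\delta,sd+\delta).\]
Therefore
\[\int_{1/3}^{2/3}\E D_{\delta,s}^2\,ds\le\frac1{|Q|^2}\iint_{Q\times Q}\frac1\delta\int_{1/3}^{2/3}C_{t,t'}(sd-\delta,sd+\delta)\,ds\,dt\,dt'.\]
If $|d|\ge3\delta$, the intervals $(sd-\delta,sd+\delta)$ lie strictly between $0$ and $d$. A given point belongs to them for a set of $s$ of measure at most $2\delta/|d|$. By Lemma \ref{flux}(1), these pairs contribute at most $2L$. Substituting $d=\delta r$, the other pairs contribute at most
\[\frac1{|Q|^2}\int_Q\int_{-3}^3 1_Q(t+\delta r)\,C_{t,t+\delta r}(-3\delta,3\delta)\,dr\,dt .\]
This tends to $0$ with $\delta$, by Lemma \ref{flux}(2) and bounded convergence. So for every small $\delta$ there is an $s$ with $\E D_{\delta,s}^2\le7L$.

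Now let $t_0$ be a density point of $Q_0$ and let $Q=Q_0\cap[t_0-\epsilon,t_0+\epsilon]$. Choose $\delta<\epsilon$ and $s$ as above. For continuous $\psi$, \eqref{mecke} gives
\[\E(\psi D_{\delta,s})=\frac1{\delta|Q|}\int_Q\frac1{\rho(t)}\int_{st}^{st+\delta}\int\psi(S+x)\,m_t(dS)\,dx\,dt .\]
Let $\epsilon\to0$ along a sequence for which $s\to s_0$. We obtain
\[\Big|\int\psi(S+s_0t_0)\,m_{t_0}(dS)\Big|\le\rho(t_0)\sqrt{7L}\,\|\psi\|_{L^2(\PP)}.\]
Hence $m_{t_0}=\rho(t_0)\,g\,\PP$ with $g\in L^2$. By \eqref{mecke} the corresponding family is $g(T-x)\,dx$, so $g\in\I_{t_0}$.
\end{proof}

If $\I_t$ is non-empty, it is a closed affine subspace of $L^2$. Let $g_t$ be its unique element of least norm, and put
\[h_{T,t}(x)=\int_0^xg_t(T-y)\,dy .\]
By \eqref{form}, Fubini's theorem and continuity, for almost every $T$ we have
\begin{equation}\label{abel}
h_{T,t}(f_{T,t}(x))=h_{T,t}(x)+1\quad\text{for all }x.
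\end{equation}
We claim that $g_t\ge0$. Differentiating \eqref{abel} and taking absolute values shows that $\int_x^{f_{T,t}(x)}|g_t(T-y)|\,dy$ does not depend on $x$. By ergodicity of $\PP$ it is almost surely a constant $c\ge1$. Then $|g_t|/c\in\I_t$, and minimality of the norm forces $g_t=|g_t|/c$.

\section{Complex rotation forms}\label{sec-complex}

\subsection{Construction}

Let $w$ lie in the upper half-plane $\HH$. We glue the two edges of the strip $0\le\im z\le\im w$ by $x\mapsto f_T(x)+w$. For circle maps this construction is due to Arnold \cite{ArnoldBook} and produces a torus; see \cite{BG} and the references there. For us it produces a cylinder, which we now uniformize.

The map
\[z_{T,w}(x,s)=x+s(\phi_T(x)+w)\]
is an orientation-preserving $C^1$ diffeomorphism from $\R\times[0,1]$ onto the strip. With respect to $x+is$, its Beltrami coefficient is
\[\frac{1+i\tau}{1-i\tau},\qquad\text{where }\tau=\frac{\phi_T(x)+w}{1+s\phi_T'(x)}\in\HH .\]
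Extend the coefficient to $\R^2$ with period $1$ in $s$. Its modulus is bounded away from $1$, uniformly in $T$ and locally uniformly in $w$.

By the theorem of Ahlfors and Bers \cite{AB}, there is a unique quasiconformal homeomorphism $U_{T,w}:\R^2\to\C$ with this coefficient such that $U_{T,w}(0,0)=0$ and $U_{T,w}(0,1)=1$. It depends continuously on $(T,w)$ in the compact-open topology, and its values are holomorphic in $w$. It conjugates the shift $s\mapsto s+1$ to an automorphism of $\C$ without fixed points, so $U_{T,w}(x,s+1)=U_{T,w}(x,s)+1$.

The function $H_{T,w}=U_{T,w}\circ z_{T,w}^{-1}$ is continuous and injective on the closed strip and holomorphic inside it. It satisfies
\begin{equation}\label{cabel}
H_{T,w}(f_T(x)+w)=H_{T,w}(x)+1 .
\end{equation}
By uniqueness, $H_{T-a,w}(z)=H_{T,w}(z+a)-H_{T,w}(a)$. We think of $dH_{T,w}$ as a complex rotation form. For $0<s<1$ put
\[G_w(T,s)=H'_{T,w}\big(s(\Phi(T)+w)\big).\]
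This function is continuous in $(w,T,s)$ and never vanishes. The partial derivatives of $U=U_{T,w}$ are
\begin{equation}\label{partials}
U_x=(1+s\phi_T'(x))\,G_w(T-x,s),\qquad U_s=(\phi_T(x)+w)\,G_w(T-x,s).
\end{equation}
The second identity shows that $G_w(T,s)$ is holomorphic in $w$.

Let $\mathcal H$ be the $L^2$ space of $\Omega\times(0,1)$ with the measure $(1+s\Phi'(T))\,\PP(dT)\,ds$. By \eqref{partials}, $\im w\,\|G_w\|_{\mathcal H}^2$ is the expected area of $U_{T,w}([0,1]^2)$. So $G_w\in\mathcal H$, and for almost every $T$
\begin{equation}\label{cform}
(\Phi(T)+w)\int_0^1G_w(T,s)\,ds=1 .
\end{equation}

\subsection{Boundary values}

Fix a real $t$. The homeomorphism $\sigma_s(T)=T-s(\Phi(T)+t)$ carries $(1+s\Phi')\PP$ to $\PP$, as one sees by changing variables in averages along a leaf. So $\widehat W(T,s)=W(\sigma_sT,s)$ defines a unitary map $W\mapsto\widehat W$ from $L^2(\Omega\times(0,1),\PP\otimes ds)$ onto $\mathcal H$. We regard functions on $\Omega$ as functions that are independent of $s$.

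\begin{prop}\label{boundary}
If $\I_t\ne\emptyset$, then $G_w\to\widehat g_t$ in $\mathcal H$ as $w\to t$ non-tangentially.
\end{prop}

\begin{proof}
For $0\le s\le1$ let
\[\xi_T(x,s)=U_{T,w}(x,s)-h_{T,t}\big(x+s(\phi_T(x)+t)\big).\]
By \eqref{abel}, for almost every $T$ this is a continuous $W^{1,2}_{\rm loc}$ function on the cylinder $\R\times\R/\Z$. Put $a_T(x)=\im\int_0^1\xi_s\bar\xi\,ds$. Then
\[a_T'(x)=2\im\int_0^1\xi_s\bar\xi_x\,ds\]
in the sense of distributions. For smooth $\xi$ this is an integration by parts, and the general case follows by mollifying. Adding a constant to $\xi$ does not change $a_T$. Hence $a_T(x)=a_{T-x}(0)$ and $|a_T(x)|\le\int_0^1|\xi_s|^2ds$. So $\E a_T(x)$ is finite and independent of $x$, and therefore $\E\im\int_0^1\xi_s\bar\xi_x\,ds=0$.

Let $E=G_w-\widehat g_t$. By \eqref{partials}, $\xi_x=(1+s\Phi')E$ and $\xi_s=(\Phi+w)E+(w-t)\widehat g_t$, evaluated at $(T-x,s)$. The last identity thus reads
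\begin{equation}\label{energy}
\im w\,\|E\|^2=-\im\big((w-t)\langle\widehat g_t,E\rangle\big).
\end{equation}
In particular $\|E\|\le\|g_t\|\,|w-t|/\im w$, which is bounded in a non-tangential approach.

We now identify the weak limit points. We have $G_w=\widehat W_w$, where $W_w(T,s)=H'_{T,w}(s(w-t))$. Since $W_w(T-x,s)=H'_{T,w}(x+s(w-t))$, we have $\partial_sW_w=(w-t)\,\partial_xW_w$, where $\partial_x$ is the derivative along the flow. Test this against $\chi(s)\psi(T)$, with $\chi\in C_c^\infty(0,1)$ and $\psi$ of class $C^1$ along leaves. It follows that any weak limit $g$ of $W_w$ is independent of $s$. Passing to the limit in \eqref{cform} gives $g\in\I_t$. As $g_t$ has least norm in $\I_t$, we get $\langle g_t,g-g_t\rangle=0$. So $\langle\widehat g_t,E\rangle\to0$, and \eqref{energy} gives $\|E\|\to0$.
\end{proof}

\begin{cor}\label{positive}
For almost every $t\in Z$, we have $g_t>0$ almost everywhere.
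\end{cor}

\begin{proof}
The function
\[v(w)=\int_{1/3}^{2/3}\E\big((1+s\Phi')\log|G_w(\cdot,s)|\big)\,ds\]
is harmonic on $\HH$. Suppose that $g_t$ vanishes on a set of positive measure. Apply Proposition \ref{boundary} to $\log(|G_w|+\epsilon)$ and let $\epsilon\to0$. This shows that $v(w)\to-\infty$ as $w\to t$ non-tangentially. By the Luzin--Privalov theorem \cite{Koosis}, a non-zero holomorphic function has non-tangential limit $0$ only on a null set. Apply this to $e^{v+i\tilde v}$, where $\tilde v$ is a harmonic conjugate of $v$.
\end{proof}

\section{Determinism}\label{sec-det}

So far we control almost every $T$. That is not enough, since the tilings that share a half-line with a different tiling may form a null set. As in Kotani's argument, we need a boundary condition that survives limits in $T$. We have no bound for $H_{T,w}$ as $w$ approaches the real axis. However, injectivity makes certain values of $H_{T,w}$ omit $0$ and $1$, so they can be lifted to bounded functions.

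\subsection{A bounded lift}

Let $p:\D\to\C\setminus\{0,1\}$ be a universal covering that maps $(-1,1)$ homeomorphically onto $(0,1)$. The modular function provides one. We extend $p$ continuously to $[-1,1]$. Let $\mathcal C$ be the space of injective continuous curves $c:\R\to\C$ with $c(0)=0$ and $c(s+1)=c(s)+1$, with the uniform topology.

\begin{lemma}\label{lift}
There is a continuous map $\mathcal L:\mathcal C\times(0,1)\to\D$ such that $p(\mathcal L(c,s))=c(s)$, and such that $\mathcal L(c,s)$ is real whenever $c$ is real-valued.
\end{lemma}

\begin{proof}
On the half-plane $\{s>s'\}$, the function $c(s)-c(s')$ has a unique continuous logarithm $\ell_c(s,s')$ with $\ell_c(1,0)=0$. It is jointly continuous in $(c,s,s')$, and it is real if $c$ is. Lift $\exp:\{\mathrm{Re}\,z<0\}\to\C\setminus\{0,1\}$ through $p$ to a map $\iota$ that sends the negative axis into $(-1,1)$. Define $\mathcal L(c,\cdot)$ to be the lift of the path $c|_{(0,1)}$ that equals $\iota(\ell_c(s,0))$ for small $s$. It is real if $c$ is.

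Given $c_0$, choose $s_0$ with $|c_0|<1$ on $[0,s_0]$. For $c$ near $c_0$ we have $\mathcal L(c,s_0)=\iota(\ell_c(s_0,0))$, which is continuous in $c$. Continuity of path lifting finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{determinism}}\label{sec-proofdet}

The map $T\mapsto\phi_T$ is a factor map onto a compact translation-invariant subset of $C^1(\R)$. The factor is minimal and uniquely ergodic, and ergodic measures of $F_t$ project to ergodic measures with the same exponent. So we may replace $\Omega$ by this factor. Then $\phi_T=\phi_{T'}$ on $(-\infty,0]$ implies that $T-a$ and $T'-a$ are asymptotic as $a\to-\infty$.

Choose a compact set $Q\subset Z$ of positive measure on which Proposition \ref{L2} and Corollary \ref{positive} hold. By Proposition \ref{boundary}, $g_t(T)$ can be taken jointly measurable for $t\in Q$.

\medskip\noindent\emph{Step 1: almost every $T$.}
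For $w\in\HH$, the curve $c_{T,w}(s)=U_{T,w}(0,s)$ belongs to $\mathcal C$. For $t\in Q$ and $0\le s\le1$, put $c_{T,t}(s)=h_{T,t}(s(\Phi(T)+t))$. We have
\[\sup_{0\le s\le1}|c_{T,w}(s)-c_{T,t}(s)|\le\int_0^1\big|(\Phi+w)G_w-(\Phi+t)\widehat g_t\big|(T,s)\,ds .\]
For $w=t+i\epsilon$, the right side tends to $0$ in measure on $\Omega\times Q$ as $\epsilon\to0$. So there are a sequence $\epsilon_n\to0$ and a set $\Omega_0$ of full measure with the following property. If $T\in\Omega_0$, then for almost every $t\in Q$ the function $h_{T,t}$ is an increasing homeomorphism satisfying \eqref{abel}, and $c_{T,t+i\epsilon_n}\to c_{T,t}$ in $\mathcal C$.

For every $T\in\Omega$ and $s\in(0,1)$ define
\[u_{T,s}(w)=\mathcal L(c_{T,w},s).\]
This is a continuous lift of a holomorphic function, so it is a holomorphic map $\HH\to\D$. It is also continuous in $T$. We denote its boundary values by $u_{T,s}(t)$. If $T\in\Omega_0$, then by Lemma \ref{lift} these are real almost everywhere on $Q$, and $p(u_{T,s}(t))=c_{T,t}(s)$.

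\medskip\noindent\emph{Step 2: every $T$.}
If $T_n\to T$, then $u_{T_n,s}\to u_{T,s}$ pointwise on $\HH$. As the functions are uniformly bounded, their boundary values converge weak-$*$ in $L^\infty(\R)$. Since $\Omega_0$ is dense, $u_{T,s}$ is real almost everywhere on $Q$ for \emph{every} $T$.

The boundary values of the squares also converge weak-$*$. Because the functions are real on $Q$, this says that their $L^2(Q)$ norms converge. Hence $u_{T_n,s}\to u_{T,s}$ strongly in $L^2(Q)$. It follows that
\[\gamma_{T,s}:=p\circ u_{T,s}|_Q\in L^1(Q)\]
is defined for all $T\in\Omega$ and depends continuously on $T$.

Fix $T_*\in\Omega_0$, and let $S\to T_*$ within $\Omega_0$. For each $s$, $c_{S,t}(s)\to c_{T_*,t}(s)$ in measure on $Q$. These functions are monotone in $s$ and the limit is continuous in $s$. So the convergence is uniform in $s$, in measure on $Q$. By \eqref{abel}, the same holds for $h_{S,t}\to h_{T_*,t}$ on bounded intervals, where these functions are uniformly bounded. Thus for each $\epsilon>0$ there is an open neighborhood $N$ of $T_*$ such that
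\begin{equation}\label{near}
\int_Q\ \sup_{|y|\le2B}|h_{S,t}(y)-h_{T_*,t}(y)|\,dt\le\epsilon\qquad\text{for }S\in N\cap\Omega_0 .
\end{equation}

\medskip\noindent\emph{Step 3: the left half-line determines $\gamma_{T,s}$.}
Suppose $\phi_T=\phi_{T'}$ on $(-\infty,0]$. Fix $s$ and $\epsilon$. By minimality there is $a<0$ such that $T-a$ and $T'-a$ both lie in $N$. For $t\in Q$, let $k=k(t)$ be the least integer with $f_{T,t}^{-k}(0)\le a$. For $S\in\Omega$ put
\[y_0(S,t)=f_{S,t}^{-k}(0)-a,\qquad y_1(S,t)=f_{S,t}^{-k}\big(s(\Phi(S)+t)\big)-a .\]
These numbers are the same for $S=T$ and $S=T'$, and they then lie in $[-B,B]$. Since $k$ is bounded, they are continuous in $S$, uniformly in $t$.

If $S$ and $S-a$ both lie in $\Omega_0$, then \eqref{abel} gives
\[\gamma_{S,s}(t)=h_{S-a,t}(y_1(S,t))-h_{S-a,t}(y_0(S,t)).\]
Such $S$ are dense. Let $S$ tend to $T$, and use \eqref{near} and the continuity of $h_{T_*,t}$. We find that $\gamma_{T,s}$ is within $2\epsilon$ in $L^1(Q)$ of the function
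\[t\mapsto h_{T_*,t}(y_1(T,t))-h_{T_*,t}(y_0(T,t)).\]
Letting $S$ tend to $T'$ shows that $\gamma_{T',s}$ is within $2\epsilon$ of the same function. As $\epsilon$ is arbitrary, $\gamma_{T,s}=\gamma_{T',s}$.

\medskip\noindent\emph{Step 4: analytic continuation.}
Since $p$ is injective on $[-1,1]$, the bounded holomorphic functions $u_{T,s}$ and $u_{T',s}$ have the same boundary values on a set of positive measure. They are therefore equal on $\HH$, for every $s$. Fix $w\in\HH$. Then $H_{T,w}$ and $H_{T',w}$ agree on the segment from $0$ to $\Phi(T)+w=\Phi(T')+w$. By the identity theorem they are one and the same function $H$ on the whole strip. Now \eqref{cabel} gives
\[H(f_T(x)+w)=H(x)+1=H(f_{T'}(x)+w)\quad\text{for all }x\in\R.\]
Since $H$ is injective, $f_T=f_{T'}$. \qed

\subsection{Proof of Theorem \ref{noflow}}

From now on $\Omega$ is a tiling space and $\Phi$ is sPE.

\begin{lemma}\label{nonperiodic}
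If $\phi_T=\phi_{T'}$ on $(-\infty,0]$ always implies $\phi_T=\phi_{T'}$, then the displacement is periodic.
\end{lemma}

\begin{proof}
We claim that for some $R$, equality of $\phi_T$ and $\phi_{T'}$ on $[-R,0]$ implies equality on $[0,1]$. If not, take counterexamples $T_n,T_n'$ for $R=n$. Passing to a subsequence, they converge to tilings $T,T'$, and by hypothesis $\phi_T=\phi_{T'}=:\phi$. Since $\Phi$ is sPE, there are $a_n,a_n'\to0$ such that
\[\phi_{T_n}(x)=\phi(x+a_n),\qquad\phi_{T_n'}(x)=\phi(x+a_n')\]
on intervals that exhaust $\R$. The two functions differ on $[0,1]$, so $a_n\ne a_n'$ for large $n$. They agree on $[-n,0]$, so dividing their difference by $a_n-a_n'$ gives $\phi'=0$ on $(-\infty,0)$. By minimality $\Phi$ is constant, and then there are no counterexamples. This proves the claim.

By iteration, equality on $[-R,0]$ implies equality on $[0,\infty)$. Every pattern recurs, so there is $a\neq0$ with $\phi_T=\phi_{T-a}$ on $[-R,0]$. Then $\Phi=\Phi\circ\Gamma_a$ on a half-leaf, which is dense.
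\end{proof}

\begin{lemma}\label{fixed}
If $F\in\F^1(\Omega)$ has a fixed point, then $\rho=0$, and the following are equivalent: $F$ is Morse--Smale; all ergodic measures have non-zero exponent; $\Phi'\ne0$ wherever $\Phi=0$. These conditions, together with the existence of a fixed point, persist under $C^1$-small perturbations.
\end{lemma}

\begin{proof}
The zeros of the sPE function $\Phi$ are relatively dense in each leaf, so every orbit converges to a fixed point. The ergodic measures are thus the point masses at the zeros of $\Phi$. If all zeros are simple, those with $\Phi'<0$ form a sink and those with $\Phi'>0$ form a source. The rest is immediate from compactness.
\end{proof}

\begin{lemma}\label{semiconj}
Let $\Omega'$ be a non-periodic tiling space, and let $\bar F_s$ be a continuous flow along its leaves without fixed points. Let $J:\Omega\to\Omega'$ be a continuous surjection that sends distinct leaves to distinct leaves and satisfies $J\circ F=\bar F_1\circ J$. Then $F$ has an ergodic measure with zero exponent.
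\end{lemma}

\begin{proof}
Let $\PP'$ be invariant under the flow $\bar F$. Since $J$ is onto, there is an $F$-invariant measure $m_0$ with $J_*m_0=\PP'$. Let $X$ be the $\sigma$-compact set of tilings $S$ such that $J$ is constant on an interval around $S$ in its leaf. The set $J(X)$ meets each leaf in a countable set, so it is $\PP'$-null. Hence $m_0(X)=0$.

Suppose that $m$ is ergodic and $\lambda(m)\ne0$. By Lemma \ref{contract}, $m$-almost every $S$ lies inside an interval whose forward or backward iterates shrink to length $0$. The image of this interval under $J$ is an arc of a leaf. The time that $\bar F$ needs to cross this arc is unchanged by iteration, so by compactness the arc is a point. Thus $m(X)=1$. Almost every ergodic component of $m_0$ therefore has zero exponent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noflow}]
By Theorem \ref{determinism} and Lemma \ref{nonperiodic}, the set $Z$ is null. This handles $t>-\min\Phi$, and reflection handles $t<-\max\Phi$. For the remaining $t$, the map $F_t$ has fixed points. Up to translation, the restriction of $\phi_T$ to a tile is one of finitely many $C^1$ functions. By Sard's theorem in one variable, $-t$ is a regular value of all of them for almost every $t$, and Lemma \ref{fixed} applies.

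Each of the three excluded properties would give a map $J$ as in Lemma \ref{semiconj}. For a flow, take the identity. If $F_t$ is $\rho$-bounded with $\rho$ irrational, the Poincar\'e theorem of \cite{AP} gives a semi-conjugacy to $\Gamma_\rho$ of the form $T\mapsto T-\Psi(T)$ with $\Psi$ continuous. If $F_t$ has an irrational rotation class $[\mu]$, then \cite[Sections 4 and 5]{ARS} gives a semi-conjugacy to $\Gamma_1$ on $\Omega_\mu$. It is the shape-change homeomorphism followed by a map of that same form.
\end{proof}

\section{Uniform hyperbolicity and the staircase}\label{sec-MS}

In this section $\Omega$ is non-periodic and $F\in\F^1(\Omega)$. Until Section \ref{sec-end} we assume $0<b\le\Phi\le B$.

\subsection{From negative exponents to sinks}

Let $K\subset\Omega$ be a Borel set with $\PP(K)>1/2$. Say that $T$ is \emph{$L$-typical} on an interval $I$ if $\{a:T-a\in K\}$ fills more than half of every subinterval of $I$ of length $L$. The following lemma is a variant of \cite[Section 2]{DL}.

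\begin{lemma}\label{typical}
Assume {\rm(B)}. There are arbitrarily large $L$ with the following property. For every tiling $T$ and every interval $I$ of length $5L$, some tiling agrees with $T$ on $I$ and is $L$-typical on $I$.
\end{lemma}

\begin{proof}
Fix an allowed word $u$, and let $P(n)$ count the allowed words of length $n\ge|u|$ that contain $u$. Extending words to the right shows that $P(n+1)\ge P(n)$. Suppose equality holds. Then each word counted by $P(n)$ has exactly one right extension, and each word counted by $P(n+1)$ contains $u$ among its first $n$ letters. Since $u$ recurs, the second fact forces every word of length $n$ to contain $u$. The first then makes $\Omega$ periodic. So $P$ is strictly increasing, and $P(n)\ge n-|u|+1$.

Let $l_-\le l_+$ be the least and greatest tile lengths. Take $n$ large with $\eta(n)\ge c/n$, where $c>0$ is fixed by (B), and put $L=nl_-/20$. The tiles of $T$ that meet $I$ spell a word $u$ with $|u|\le n/2$. The words of length $n$ that contain $u$ have total frequency at least $c/2$. So with probability at least $cl_-/(2l_+)$, a tiling contains $u$ within $[0,(n+1)l_+]$. By the ergodic theorem, the probability of being $L$-typical on $[0,(n+1)l_+]$ tends to $1$ as $n\to\infty$. For large $n$ some tiling has both properties, and a translate of it is the one we want.
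\end{proof}

\begin{prop}\label{sink}
Assume {\rm(B)}. If $m$ is ergodic and $\lambda(m)<0$, then $\supp m$ is a sink.
\end{prop}

\begin{proof}
Let $\beta=-\lambda(m)/3$ and take $\delta_0$ from Lemma \ref{contract}. The closed sets
\[Y_C=\{S:(F^n)'(S)\le Ce^{-2\beta n}\text{ for all }n\ge0\},\qquad C\ge1,\]
increase to a set of full $m$-measure. Write $\delta=\delta_0/C$.

We first show that the family $\nu$ of $m$ is atomic. By \eqref{mecke}, $0\in\supp\nu_S$ for $m$-almost every $S$. For $S\in Y_C$, Lemma \ref{contract} gives
\[\nu_{F^nS}[-\delta_0e^{-\beta n},\delta_0e^{-\beta n}]\ge\nu_S[-\delta,\delta].\]
Integrating and letting $n\to\infty$, we get $\int\nu_S\{0\}\,dm\ge\int_{Y_C}\nu_S[-\delta,\delta]\,dm$, which is positive for large $C$. The $F$-invariant function $\nu_S\{0\}$ is therefore almost everywhere a constant $\alpha>0$. By \eqref{mecke}, for $\PP$-almost every $T$ the measure $\nu_T$ is $\alpha$ times counting measure on a discrete $f_T$-invariant set $P_T$. Moreover, for each $x\in P_T$, the tiling $T-x$ lies in some $Y_C$ and its forward orbit is dense in $\supp m$.

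By Lusin's theorem we can fix $C$ and a compact set $K$ of such tilings, with $\PP(K)>1/2$, so that $\nu_T$ is vaguely continuous on $K$ and
\begin{equation}\label{K1}
T-x\in Y_C\quad\text{for all }T\in K\text{ and }x\in P_T\cap[-1,B+1].
\end{equation}
By compactness there is $R$, larger than the sPE radius of $\Phi$, with the following property:
\begin{equation}\label{K2}
\begin{gathered}
\text{if $T,T'\in K$ agree on $[-R,R]$, then}\\
\text{each point of $P_T\cap[0,B]$ is within $\delta/2$ of $P_{T'}$.}
\end{gathered}
\end{equation}

Fix $T\in K$ that is $L$-typical on $[-L,4L]$ for all large $L$. Almost every tiling has this property. Take $L>R+B+2$ as in Lemma \ref{typical}, so large that this holds and that $Ce^{-\beta(L-B-1)/B}\le1/2$. Put $T_0=T$. For $j\ge1$, let $T_j$ agree with $T$ on $[(2j-1)L,(2j+4)L]$ and be $L$-typical there. Put $a_0=0$. For $j\geq1$, typicality lets us choose $a_j\in[2jL,(2j+1)L]$ with both $T_{j-1}-a_j$ and $T_j-a_j$ in $K$. Note that $L\le a_{j+1}-a_j\le3L$, and that $f_{T_j}=f_T$ on $[a_j-2,a_{j+1}+B+1]$.

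Take $x_0=p_0\in P_T\cap[0,B]$. Suppose that a point $x_j$ of the $f_T$-orbit of $x_0$ is within $\delta$ of a point $p_j\in P_{T_j}\cap[a_j-1,a_j+B+1]$. Let $k_j$ be the first time at which $f_{T_j}^{k_j}(p_j)\ge a_{j+1}$. Then
\[(L-B-1)/B\le k_j\le(3L+1)/b+1 .\]
By \eqref{K1} and Lemma \ref{contract}, up to time $k_j$ the $f_{T_j}$-iterates of $[p_j-\delta,p_j+\delta]$ stay within $1$ of the orbit of $p_j$. So they stay in the region where $f_{T_j}=f_T$. With $x_{j+1}=f_T^{k_j}(x_j)$, the same lemma gives
\[(f_T^{k_j})'(x_j)\le1/2,\qquad|x_{j+1}-f_{T_j}^{k_j}(p_j)|\le\delta/2 .\]
Now apply \eqref{K2} to $T_j-a_{j+1}$ and $T_{j+1}-a_{j+1}$. It gives a point $p_{j+1}\in P_{T_{j+1}}$ within $\delta/2$ of $f_{T_j}^{k_j}(p_j)$, and the induction continues.

The times $k_j$ are bounded. So for some $N$ we have $(F^N)'\le1/2$ along the whole forward orbit of $T-x_0$, and hence on $\supp m$.
\end{proof}

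\subsection{The structure of Morse--Smale maps}

For $A\subset\Omega$ let $A_T=\{x:T-x\in A\}$ and $V_r(A)=\{S-x:S\in A,\ |x|<r\}$. Results like the next lemma are well known for forced systems \cite{Stark}.

\begin{lemma}\label{section}
Let $A$ be a non-empty sink. The sets $A_T$ are uniformly discrete, depend continuously on $T$, and consist of a fixed finite number $q$ of $f_T$-orbits. The sets $V_r(A)$ are open, and for small $r$ the intervals that form $V_r(A)$ contract exponentially under iteration.
\end{lemma}

\begin{proof}
By Lemma \ref{contract} there are $C,\beta$ and $\delta<b$ with $(f_S^n)'(x)\le Ce^{-\beta n}$ for $S\in A$ and $|x|\le\delta$. Choose any $q$ distinct orbits in some $A_T$, and list their points in increasing order as $e_i$, so that $f_T(e_i)=e_{i+q}$. If $e_{i+1-nq}-e_{i-nq}\le\delta$, then $e_{i+1}-e_i\le C\delta e^{-\beta n}$. Hence all gaps far enough to the left exceed $\delta$, and $q\le B/\delta$.

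Every $T'$ is a limit of tilings $T-a_n$ with $a_n\to-\infty$. In the limit we find $q$ orbits in $A_{T'}$ whose points are $\delta$-separated. So the number of orbits in $A_T$ is finite and independent of $T$, and each $A_T$ is $\delta$-separated. If $T_n\to T$, any limit of the sets $A_{T_n}$ is contained in $A_T$ and has as many orbits, so it equals $A_T$. This is the asserted continuity, and it makes $V_r(A)$ open.
\end{proof}

\begin{prop}\label{structure}
Let $F$ be Morse--Smale, with sink $A^+$ and source $A^-$.
\begin{enumerate}
\item On each leaf the points of $A_T^+$ and $A_T^-$ alternate. Every other orbit approaches an orbit in $A_T^+$ in forward time and an orbit in $A_T^-$ in backward time.
\item $F$ has a rational rotation class $[\mu]$.
\item Every map in $\F^1(\Omega)$ near $F$ is Morse--Smale, with rotation class $[\mu]$ and with the same rotation number.
\end{enumerate}
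\end{prop}

\begin{proof}
(1) Apply Lemma \ref{section} to $F$ and $F^{-1}$, and fix a small $r$. If $F^nS\in V_r(A^-)$ for infinitely many $n>0$, then $S\in A^-$. So for $S\notin A^-$, the $\omega$-limit set of $S$ misses $A^-$. That set carries an invariant measure, so it meets $A^+$, and the orbit of $S$ enters $V_r(A^+)$. Thus the basins
\[\{x:|f_T^n(x)-f_T^n(e)|\to0\},\qquad e\in A_T^+,\]
are disjoint open intervals whose union is $\R\setminus A_T^-$. The same holds with the roles reversed. In particular both $A^+$ and $A^-$ are non-empty, and (1) follows.

(2) List $A_T^+\cup A_T^-$ in increasing order as $e_i$, with $e_i\in A_T^+$ for even $i$. Then $f_T(e_i)=e_{i+2q}$. Let $\theta_T$ be the piecewise affine function with $\theta_T(e_i)=i/2$. The map $\Theta(T)=\theta_T(0)\bmod1$ is continuous from $\Omega$ to $\R/\Z$, and
\[|\theta_T(f_T^n(x))-\theta_T(x)-nq|\le1/2\quad\text{for all }n\in\Z.\]
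Approximate $\Theta$ uniformly by an sPE map, and convolve along leaves with a narrow bump function chosen beforehand. This gives a smooth sPE map $\Theta_0:\Omega\to\R/\Z$ whose lift $\theta_0$ to a leaf satisfies $\theta_0'>0$ and $|\theta_0-\theta_T|<1/4$. Then
\[|\theta_0(f_T^n(x))-\theta_0(x)-nq|<1 .\]

Let $\mu=d\theta_0/q$. If $T-x_1$ and $T-x_2$ agree out to the sPE radius of $\Theta_0$, then $j=\theta_0(x_2)-\theta_0(x_1)$ is an integer and $\int_{x_1}^{x_2}\mu=j/q$. If $n_-<j/q$, then $n_-q\le j-1$, so $\theta_0(f_T^{n_-}(x_1))<\theta_0(x_2)$. Likewise $n_+>j/q$ gives $\theta_0(f_T^{n_+}(x_1))>\theta_0(x_2)$. So $\mu$ is a rotation form. Viewed on $\Omega_\mu$, the map $\Theta_0$ is non-constant and $\Gamma_1$-invariant, so $[\mu]$ is rational. Note that $[\mu]$ depends only on $q$ and the homotopy class of $\Theta$, and that $1/\rho$ is the mean value of $\mu$.

(3) Let $V^\pm$ be the closure of $V_r(A^\pm)$, with $r$ so small that $V^-$ misses $V^+\cup F(V^+)$. By (1) and compactness, for large $N$ we have
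\[F^N(\Omega\setminus\operatorname{int}V^-)\subset\operatorname{int}V^+,\quad(F^N)'<1\text{ on }V^+,\quad(F^{-N})'<1\text{ on }V^-.\]
All these conditions persist for $\tilde F$ near $F$. The sets $\tilde A^\pm=\bigcap_{k\ge0}\tilde F^{\pm kN}(V^\pm)$ are then a sink and a source for $\tilde F^N$, and they contain all its recurrent points. The set $\tilde F(\tilde A^+)$ is $\tilde F^N$-invariant and misses $V^-$, so it lies in $\tilde A^+$. Hence $\tilde A^+$ is $\tilde F$-invariant, and the same holds for $\tilde A^-$. So $\tilde F$ is Morse--Smale.

On a leaf, $\tilde F^N$ contracts the interval of $V^+$ around $e_i$ into the one around $e_{i+2Nq}$, and $\tilde F^{-N}$ acts similarly on $V^-$. So each of these intervals contains exactly one point of $\tilde A^\pm$. Neither $q$ nor the homotopy class of $\Theta$ has changed.
\end{proof}

\subsection{Proofs of the main statements}\label{sec-end}

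\begin{proof}[Proof of Theorem \ref{uniformity}]
An ergodic measure carried by a sink or a source has non-zero exponent. For the converse, Lemma \ref{fixed} and reflection let us assume $\Phi>0$. By Proposition \ref{sink}, applied to $F$ and $F^{-1}$, the support of each ergodic measure is a sink or a source. It suffices to show that there are only finitely many such supports.

Suppose that the sets $A_n=\supp m_n$ are distinct. A subsequence converges in the Hausdorff metric to a compact invariant set, which contains the support $A$ of some ergodic measure. Fix a small $r$. For large $n$ in the subsequence, $A_n$ meets the open set $V_r(A)$, so $m_n(V_r(A))>0$. The recurrent points of $V_r(A)$ lie in $A$, so $A_n\subset A$ by ergodicity. By Lemma \ref{section}, each compact invariant subset of $A$ is determined by its trace on one leaf, and that trace is a union of some of the $q$ orbits in $A_T$. So $A$ has at most $2^q$ such subsets, which is a contradiction.
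\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The displacement is non-periodic, so $\Omega$ is non-periodic. By Theorems \ref{noflow} and \ref{uniformity}, $F_t$ is Morse--Smale for almost every $t$. The other statements follow from Proposition \ref{structure} and Lemma \ref{fixed}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{density}]
Openness was shown in Proposition \ref{structure} and Lemma \ref{fixed}. For density, recall that a non-periodic tiling space contains tilings $T\ne T'$ that agree on a left half-line, as every infinite subshift has such a pair. Choose a smooth sPE function $\psi$ with $\psi(T)\ne\psi(T')$. For all but one value of $\epsilon$, the displacement $\Phi+\epsilon\psi$ takes different values at $T$ and $T'$. It agrees along their left half-leaves, so it is not periodic. By Theorem \ref{main}, $\Phi+\epsilon\psi+t$ gives a Morse--Smale map for arbitrarily small $\epsilon$ and $t$.
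\end{proof}

\section{Examples}

\begin{example}[The Fibonacci tiling]
Take the tilings generated by $a\to ab$, $b\to a$, with any tile lengths. Let $\phi$ vanish on $b$ tiles, and let it equal $\epsilon$ times a fixed smooth bump on each $a$ tile. For every small $\epsilon\ne0$, Theorem \ref{main} says that almost every parameter is mode locked. Now replace the tiling by the periodic repetition of one supertile, of any order. The map becomes a smooth circle diffeomorphism, and the unlocked parameters have positive measure \cite{Herman77}. So no periodic approximant has a complete staircase, although the limit does.
\end{example}

\begin{example}[A map that comes from a flow]
Give the Fibonacci tiles length $10$. Consider the flow whose velocity is $1$, except for a smooth positive bump of width $1$ at the center of each $a$ tile. Its time-1 sampling $F$ has non-periodic displacement. It is conjugate to a translation on a shape change of $\Omega$ \cite{ARS}, and $0\in Z$ by Lemma \ref{semiconj}. Nevertheless, composing $F$ with almost any translation, however small, makes it Morse--Smale.
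\end{example}

\begin{example}[Periodic displacement]\label{ex-periodic}
A non-periodic tiling space can carry non-constant periodic sPE functions, for instance when all tile lengths are integers. If $\Phi$ is $C^\infty$ and has period $a$, then $f_{T,t}$ descends to a family of diffeomorphisms of $\R/a\Z$. By Herman's theorem \cite{Herman77}, they are conjugate to irrational rotations for a set of $t$ of positive measure, and $\rho$ is not locally constant at such $t$. So under (B), a smooth map has a complete staircase if and only if its displacement is non-periodic.
\end{example}

\section{Conclusions and open problems}

For maps with non-periodic sPE displacement, the three questions of the introduction have the following answers along every family $F_t$.
\begin{enumerate}
\item The parameters at which the map comes from a uni-directional flow, or is semi-conjugate along the leaves to a translation, form a null set.
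\item Under (B), the rotation class exists at almost every parameter without fixed points. It is $1/q$ times the integral class that counts the points of the sink, where $q$ is the number of attracting orbits on a leaf.
\item Under (B), the typical map is Morse--Smale.
\end{enumerate}

We have not determined the Hausdorff dimension of the exceptional set of parameters. Nor do we know whether Corollary \ref{density} holds without (B). Some hypothesis is probably needed in Theorem \ref{main}, since Schr\"odinger operators over minimal aperiodic subshifts can have spectrum of positive measure \cite{ADZ}.

Theorem \ref{determinism} does not require finite local complexity, but it places no restriction on almost periodic displacements, which are always determined by a half-line. Such displacements occur on the Fibonacci tiling space as uniform limits of sPE functions. It would be interesting to know how fast they must be approximated by sPE functions for the staircase to remain complete.

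\begin{thebibliography}{99}

\bibitem{AB} L. Ahlfors and L. Bers, Riemann's mapping theorem for variable metrics, Ann. of Math. 72 (1960).

\bibitem{AP} J. Aliste-Prieto, Translation numbers for a class of maps on the dynamical systems arising from quasicrystals in the real line, Ergodic Theory Dynam. Systems 30 (2010).

\bibitem{APJ} J. Aliste-Prieto and T. J\"ager, Almost periodic structures and the semiconjugacy problem, J. Differential Equations 252 (2012).

\bibitem{ARS} J. Aliste-Prieto, B. Rand and L. Sadun, Rotation numbers and rotation classes on one-dimensional tiling spaces, arXiv:2009.03111.

\bibitem{Arnold61} V. I. Arnold, Small denominators I. Mappings of the circle onto itself, Izv. Akad. Nauk SSSR Ser. Mat. 25 (1961).

\bibitem{ArnoldBook} V. I. Arnold, \emph{Geometrical Methods in the Theory of Ordinary Differential Equations}, Springer, 1983.

\bibitem{ADZ} A. Avila, D. Damanik and Z. Zhang, Singular density of states measure for subshift and quasi-periodic Schr\"odinger operators, Comm. Math. Phys. 330 (2014).

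\bibitem{AK} A. Avila and R. Krikorian, Monotonic cocycles, Invent. Math. 202 (2015).

\bibitem{BIST} J. Bellissard, B. Iochum, E. Scoppola and D. Testard, Spectral properties of one dimensional quasi-crystals, Comm. Math. Phys. 125 (1989).

\bibitem{BJ} K. Bjerkl\"ov and T. J\"ager, Rotation numbers for quasiperiodically forced circle maps: mode-locking vs. strict monotonicity, J. Amer. Math. Soc. 22 (2009).

\bibitem{Bosh} M. Boshernitzan, A condition for unique ergodicity of minimal symbolic flows, Ergodic Theory Dynam. Systems 12 (1992).

\bibitem{BG} X. Buff and N. Goncharuk, Complex rotation numbers, J. Mod. Dyn. 9 (2015).

\bibitem{DL} D. Damanik and D. Lenz, A condition of Boshernitzan and uniform convergence in the multiplicative ergodic theorem, Duke Math. J. 133 (2006).

\bibitem{Herman77} M. Herman, Mesure de Lebesgue et nombre de rotation, Lecture Notes in Math. 597, Springer, 1977.

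\bibitem{Kechris} A. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KLS} S. Klassert, D. Lenz and P. Stollmann, Delone measures of finite local complexity and applications to spectral theory of one-dimensional continuum models of quasicrystals, Discrete Contin. Dyn. Syst. 29 (2011).

\bibitem{Koosis} P. Koosis, \emph{Introduction to $H_p$ Spaces}, 2nd ed., Cambridge Univ. Press, 1998.

\bibitem{Kotani84} S. Kotani, Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schr\"odinger operators, in \emph{Stochastic Analysis}, North-Holland, 1984.

\bibitem{Kotani89} S. Kotani, Jacobi matrices with random potentials taking finitely many values, Rev. Math. Phys. 1 (1989).

\bibitem{Kwapisz} J. Kwapisz, Poincar\'e rotation number for maps of the real line with almost periodic displacement, Nonlinearity 13 (2000).

\bibitem{MO} H. Martikainen and T. Orponen, Characterising the big pieces of Lipschitz graphs property using projections, J. Eur. Math. Soc. 20 (2018).

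\bibitem{RS} B. Rand and L. Sadun, A characterization of rotation number on one-dimensional tiling spaces, arXiv:1708.00901.

\bibitem{Stark} J. Stark, Invariant graphs for forced systems, Phys. D 109 (1997).

\bibitem{Suto} A. S\"ut\H{o}, Singular continuous spectrum on a Cantor set of zero Lebesgue measure for the Fibonacci Hamiltonian, J. Stat. Phys. 56 (1989).

\bibitem{Swiatek} G. \'Swi\c{a}tek, Rational rotation numbers for maps of the circle, Comm. Math. Phys. 119 (1988).

\bibitem{Zimmer} R. Zimmer, \emph{Ergodic Theory and Semisimple Groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
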